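\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ip}{ip}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A sharp isoperimetric criterion for the properness of weak inverse mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
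\maketitle

\begin{abstract}
We characterize, by an isoperimetric constant at infinity, the complete manifolds on which the weak inverse mean curvature flow has proper solutions for the given metric and for all uniformly nearby metrics. This extends an existence theorem of K.~Xu. We also prove a growth estimate of optimal order under a general isoperimetric inequality, and we show that under nonnegative Ricci curvature proper solutions exist exactly when the volume growth is superlinear.
\end{abstract}

\section{Introduction}

A family of hypersurfaces moves by inverse mean curvature flow (IMCF) if its outward normal velocity is $1/H$, where $H$ is the mean curvature. The arrival time $u$ of such a family satisfies
\begin{equation}\label{eq:imcf}
\div\Big(\frac{\D u}{|\D u|}\Big)=|\D u|.
\end{equation}
In their proof of the Riemannian Penrose inequality, Huisken and Ilmanen \cite{HI} gave \eqref{eq:imcf} a variational meaning which allows the hypersurfaces to jump. The resulting weak solutions are most useful when they are \textit{proper}, meaning that $u(x)\to+\infty$ as $x\to\infty$. By \cite[Theorem 3.1]{HI}, if a complete manifold $(M,g)$ carries a proper solution starting from one smooth precompact domain, then it carries a unique one starting from each such domain. We then say that $M$ \textit{admits proper solutions}. This paper is concerned with deciding which manifolds do.

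The theorem of Huisken and Ilmanen asks for a proper subsolution. Moser \cite{Moser} constructed solutions from $p$-harmonic functions, and his method was developed under curvature bounds by Kotschwar--Ni \cite{KN} and Mari--Rigoli--Setti \cite{MRS}. Xu \cite{Xu} found a criterion that involves only the isoperimetric profile
\[\ip(v)=\inf\big\{P(F): F\Subset M,\ |F|=v\big\},\]
where $P$ is the perimeter. He proved that a manifold of infinite volume admits proper solutions if
\begin{equation}\label{eq:xu}
\liminf_{v\to\infty}\ip(v)=\infty\qquad\text{and}\qquad\int_0^{v_0}\frac{dv}{\ip(v)}<\infty\ \text{ for some }v_0>0.
\end{equation}
He later showed that a maximal, possibly non-proper, solution always exists \cite{Xu2}. Its behavior on one-ended manifolds of bounded geometry is described by Chodosh--Lai--Xu \cite{CLX}. Benatti, Mari, Rigoli, Setti and Xu \cite{BMRSX} obtained the optimal growth $u\geq(n-1)\log r-C$ under a Euclidean isoperimetric inequality. Repairing a gap in \cite{MRS}, they also proved properness when $\Ric\geq0$ and a reverse volume doubling condition of exponent $b>1$ holds. Existence under a Euclidean isoperimetric inequality was extended to continuous metrics by Fogagnolo--Gatti--Pluda \cite{FGP}.

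\vspace{12pt}

None of these isoperimetric or curvature conditions is necessary. We give a criterion that comes with a converse. Throughout, $M$ is smooth, complete, connected, non-compact, without boundary, and of dimension $n\geq2$.

\begin{defn}\label{def:theta}
A set $E\subset M$ is narrow if it is an $L^1_{loc}$ limit of precompact sets with uniformly bounded perimeters.

For an open set $E$, let $\theta(E)$ be the infimum of all $\theta\geq1$ for which there is a compact set $K$ such that
\begin{equation}\label{eq:trace}
P(D;\p E)\leq\theta\,P(D;E)\qquad\text{for all $D\subset E$ of finite perimeter with $D\Subset M\setminus K$.}
\end{equation}
With the convention $\inf\emptyset=\infty$, define
\[\Theta(M,g)=\inf\big\{\theta(E): E\text{ is open, unbounded and narrow}\big\}\in[1,\infty].\]
\end{defn}

Inequality \eqref{eq:trace} is a trace inequality of the kind studied in \cite{AG, Mazya}, and a one-sided form of quasiminimality in the sense of \cite{DS}. The condition $\Theta>1$ says that from an unbounded narrow open set one can always cut off a distant piece, so that the area removed exceeds the area of the cut by a definite factor. A cylindrical end or a cusp forces $\Theta=1$. The main result is the following.

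\begin{theorem}\label{thm:main}
(1) If $\Theta(M,g)>1$, then $(M,g)$ admits proper solutions.

(2) If $\Theta(M,g)<\Lambda<\infty$, then there is a smooth function $w:M\to[1,\Lambda]$ such that $(M,w^{2/(n-1)}g)$ does not admit proper solutions.

Consequently, $\Theta(M,g)>1$ if and only if, for some $C>1$, every smooth metric $g'$ with $C^{-1}g\leq g'\leq Cg$ admits proper solutions. Likewise, $\Theta(M,g)=\infty$ if and only if this holds for all $C>1$.
\end{theorem}

Thus $\Theta>1$ is the weakest sufficient condition that survives small uniform changes of the metric. It can hold when $\ip\equiv0$, so that both parts of \eqref{eq:xu} fail (Example \ref{ex:bubbles}). In the borderline case $\Theta=1$ either behavior occurs, since Example \ref{ex:tree} has $\Theta=1$ and admits proper solutions. By part (2), properness in that example is destroyed by arbitrarily small uniform perturbations. In particular, no bi-Lipschitz invariant condition is equivalent to properness on all manifolds.

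This instability disappears if we keep the second condition in \eqref{eq:xu} and weaken the first to positivity. We then get a necessary and sufficient condition for the metric $g$ itself.

\begin{theorem}\label{thm:iff}
Suppose that $M$ has infinite volume, $\liminf_{v\to\infty}\ip(v)>0$, and $\int_0^{v_0}dv/\ip(v)<\infty$ for some $v_0>0$. Then the following are equivalent.

(1) $M$ admits proper solutions.

(2) There is a proper locally Lipschitz function $f:M\to[0,\infty)$ such that
\begin{equation}\label{eq:hardy}
\int_F|\D f|\leq P(F)\qquad\text{for all }F\Subset M.
\end{equation}

(3) Every narrow set has finite volume.

(4) $\Theta(M,g)=\infty$.
\end{theorem}

Under \eqref{eq:xu}, precompact sets of bounded perimeter have bounded volume. Hence (3) holds, and Xu's theorem is a special case.

We next turn to growth. The radius bound for $\{u<t\}$ in \cite[Theorem 4.1]{Xu} consists of an integral of $1/\ip$ multiplied by $2+e^t$. Under a mild regularity assumption we replace this factor by an absolute constant. Call $I$ \textit{admissible} if it is an increasing homeomorphism of $[0,\infty)$, the ratio $v/I(v)$ is non-decreasing (as when $I$ is concave), and $\int_0^1dv/I(v)<\infty$.

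\begin{theorem}\label{thm:growth}
Suppose that $P(F)\geq I(|F|)$ for all $F\Subset M$, with $I$ admissible. Then $M$ admits proper solutions, and the one with initial condition $E_0$ satisfies
\begin{equation}\label{eq:growth}
d(x,E_0)\leq24\int_0^{I^{-1}(e^{u(x)}P(E_0))}\frac{dv}{I(v)}\qquad\text{for all }x\notin E_0.
\end{equation}
\end{theorem}

For concentric balls in Euclidean or hyperbolic space, with $I=\ip$, the distance $d(x,E_0)$ equals the same integral taken from $|E_0|$. So \eqref{eq:growth} is optimal up to the constant. Suppose for instance that $I(v)=cv^{1-1/n}$ for $v\leq1$ and $I(v)=cv^{1-1/b}$ for $v\geq1$. For $1<b<\infty$ we get $u\geq(b-1)\log d(\cdot,E_0)-C$; the case $b=n$ is the estimate of \cite{BMRSX} for the initial value problem. For $b=\infty$ we get linear growth of $u$, where the bound in \cite{Xu} gives logarithmic growth.

A local form of \eqref{eq:growth} settles the case of nonnegative Ricci curvature.

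\begin{theorem}\label{thm:ricci}
Suppose that $\Ric\geq0$, and fix $x_0\in M$. Then $M$ admits proper solutions if and only if $|B(x_0,r)|/r\to\infty$ as $r\to\infty$. In this case each proper solution satisfies
\begin{equation}\label{eq:twosided}
u(x)=\log\frac{|B(x_0,r)|}{r}+O(1)\qquad\text{as }r=d(x,x_0)\to\infty.
\end{equation}
\end{theorem}

For the initial value problem, this removes the reverse doubling hypothesis from the existence theorem of \cite{BMRSX}. No lower bound on the volume of unit balls is needed, and $M$ may be $p$-parabolic for every $p>1$. Formula \eqref{eq:twosided} is a counterpart of the Li--Yau estimate for the Green function \cite{LY}; see \cite{BMRSX, MRS} for related estimates on $p$-Green kernels.

\vspace{12pt}

Let us describe the proofs. Xu's diameter bound comes from comparing $E_t=\{u<t\}$ with its truncations by balls. The comparison naturally carries the weight $e^{t-u}$, which in \cite{Xu} is estimated by $e^t$. We keep this weight. If $T=\liminf_{x\to\infty}u$ is finite and $t$ is slightly above $T$, the weight is close to $1$ on the distant part of $E_t$, and therefore $\theta(E_t)$ is close to $1$. This gives Theorem \ref{thm:main}(1). For Theorem \ref{thm:growth} we use the same inequality in balls centered at $x$, and choose a different time for each radius. The dyadic selection is in the spirit of the potential estimates of Kilpel\"ainen--Mal\'y \cite{KM}.

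For Theorem \ref{thm:main}(2) we take an unbounded narrow open set $E$ with $\theta(E)<\Lambda$, and make area $\Lambda$ times more expensive inside $E$ than on $\p E$. An outward minimizing set that contains a large ball should then contain almost all of $E$. A smooth weight achieves this only up to errors, and we use a density estimate of De Giorgi type to keep the errors from accumulating. \\

\textbf{Organization of the paper}. Section \ref{sec:imcf} recalls the weak flow and derives the inequalities that we need from it. Section \ref{sec:narrow} studies narrow sets, constructs the conformal factor of Theorem \ref{thm:main}(2), and gives the two examples. The four theorems are proved in Section \ref{sec:main}. \\

\textbf{Notations}. We fix $x_0\in M$ and write $B(r)=B(x_0,r)$ for open geodesic balls. Volume is denoted by $|\cdot|$, and integrals are taken with respect to volume unless a measure is shown. We write $F\Subset U$ if $\bar F$ is a compact subset of $U$. The total variation measure of $\psi\in BV_{loc}$ is $\mu_\psi$. For a set $E$ we put $\mu_E=\mu_{\chi_E}$, $P(E;A)=\mu_E(A)$ and $P(E)=\mu_E(M)$. Initial domains $E_0$ are nonempty, smooth and precompact.

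\section{Weak solutions and their sub-level sets}\label{sec:imcf}

We begin with the definitions and results of \cite{HI} that will be used. For a function $u$ we write $E_t=\{u<t\}$ and $E_t^+=\{u\leq t\}$.

\begin{defn}[weak solution]\label{def:weak}
A function $u\in\Lip_{loc}(U)$ is a weak solution in the open set $U$ if
\[\int_K\big(|\D u|+u|\D u|\big)\leq\int_K\big(|\D v|+v|\D u|\big)\]
whenever $v\in\Lip_{loc}(U)$ agrees with $u$ outside a compact set $K\subset U$. A weak solution with initial condition $E_0$ is a function $u\in\Lip_{loc}(M)$ with $\{u<0\}=E_0$ that is a weak solution in $M\setminus\bar{E_0}$.
\end{defn}

A precompact set $\Omega$ of finite perimeter is \textit{outward minimizing} if $P(\Omega)\leq P(F)$ whenever $\Omega\subset F\Subset M$.

\begin{theorem}[Huisken--Ilmanen]\label{thm:HI} {\ }

(1) \cite[Theorem 3.1]{HI} If a complete connected manifold carries a proper weak solution with some precompact initial condition, then it carries one for each $E_0$, unique outside $E_0$. Near any point outside $E_0$, its gradient is bounded in terms of the metric near that point and the mean curvature of $\p E_0$.

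(2) \cite[Property 1.4, Lemma 1.6]{HI} For a proper solution, each $E_t$ with $t>0$ is outward minimizing, and $P(E_t)=ae^t$ for a constant $0<a\leq P(E_0)$.

(3) \cite[Theorem 2.1]{HI} A locally uniform limit of weak solutions with locally uniform gradient bounds is a weak solution.
\end{theorem}

\begin{remark}\label{rmk:bv}
We use the basic theory of perimeter freely; see \cite{Maggi}. Besides compactness and lower semicontinuity, this includes the inequality $\mu_{E\cup F}+\mu_{E\cap F}\leq\mu_E+\mu_F$, the coarea formula $\mu_\psi=\int\mu_{\{\psi>s\}}\,ds$, and the product rule $\mu_{\phi\chi_E}=\phi\mu_E+\chi_E|\D\phi|\,d\mathrm{vol}$ for locally Lipschitz $\phi\geq0$. Also, if $G$ has locally finite perimeter, $B_\rho=B(x,\rho)$ and $V(\rho)=|G\cap B_\rho|$, then $V$ is locally absolutely continuous, and for a.e.\ $\rho$
\begin{equation}\label{eq:slice}
P(G\cap B_\rho)\leq P(G;B_\rho)+V'(\rho),\qquad P(G\setminus B_\rho)\leq P(G;M\setminus B_\rho)+V'(\rho).
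\end{equation}
\end{remark}

The next lemma provides a candidate solution on every manifold. It also follows from the construction of maximal solutions in \cite{Xu2}. We give a short proof by the conic cutoff of \cite{HI, Xu}.

\begin{lemma}\label{lem:limit}
For each $E_0$ there is a weak solution $u$ with initial condition $E_0$ such that each $E_t$, $t>0$, is an $L^1_{loc}$ limit of precompact sets of perimeter at most $e^tP(E_0)$.
\end{lemma}
\begin{proof}
For large $k$ we have $E_0\Subset B(k)$. Choose a connected smooth domain $W_k$ with $B(k)\Subset W_k\Subset M$. Near $\p W_k$ write $g=d\tau^2+h_\tau$, where $\tau$ is the distance to $\p W_k$, and put $s=1/\tau$. On a thin inner collar, the conic metric
\[ds^2+s^2h_0=\tau^{-4}d\tau^2+\tau^{-2}h_0\]
is larger than $g$. A partition of unity gives a complete metric $g_k\geq g$ on $W_k$ that equals $g$ on $B(k)$ and is conic for large $s$. There $(n-1)\log s$ is a smooth proper solution, hence a weak one \cite[Lemma 2.3]{HI}. By Theorem \ref{thm:HI}, $(W_k,g_k)$ has a proper solution $u_k$ with initial condition $E_0$, and for $t>0$
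\[P(\{u_k<t\})\leq P_{g_k}(\{u_k<t\})\leq e^tP(E_0).\]

Set $u_k=-d(\cdot,\p E_0)$ in $E_0$. By Theorem \ref{thm:HI}(1) and (3), a subsequence converges locally uniformly to a weak solution $u$ on $M$ with initial condition $E_0$. If $|\{u=t\}|=0$, then $\{u_k<t\}\to E_t$ in $L^1_{loc}$. Any other $t>0$ is an increasing limit of such values, and a diagonal argument applies.
\end{proof}

Our estimates for weak solutions all come from one inequality.

\begin{lemma}\label{lem:test}
Let $u$ be a weak solution with initial condition $E_0$, and let $\beta:\RR\to[0,\infty)$ be continuous and piecewise $C^1$. For $\phi\in\Lip_c(M\setminus\bar{E_0})$, and for $D\Subset M\setminus\bar{E_0}$ of finite perimeter,
\begin{equation}\label{eq:test}
\Big|\int\phi\,(\beta+\beta')(u)|\D u|\Big|\leq\int\beta(u)|\D\phi|,\qquad
\Big|\int_D(\beta+\beta')(u)|\D u|\Big|\leq\int\beta(u)\,d\mu_D.
\end{equation}
If $\beta=0$ on $(-\infty,s]$ for some $s>0$, these hold for all $\phi\in\Lip_c(M)$ and all $D\Subset M$ of finite perimeter.
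\end{lemma}
\begin{proof}
Let $v=u+\epsilon\phi\beta(u)$. For small $|\epsilon|$ we have, almost everywhere,
\[|\D v|\leq\big(1+\epsilon\phi\beta'(u)\big)|\D u|+|\epsilon|\beta(u)|\D\phi|.\]
Inserting $v$ in Definition \ref{def:weak}, with both signs of $\epsilon$, gives the first inequality. For the second, take smooth $\phi_j\to\chi_D$ in $L^1$, supported in a fixed compact subset of $M\setminus\bar{E_0}$, with $\mu_{\phi_j}\to\mu_D$ weakly. For the last claim, cut off $\phi$ or $D$ in a neighborhood of $\bar{E_0}$ that is precompact in $E_s$. This changes neither side of \eqref{eq:test}.
\end{proof}

\begin{cor}\label{cor:key}
Let $u$ be a weak solution with initial condition $E_0$.

(1) For $t\in\RR$ and $D\Subset M\setminus\bar{E_0}$ of finite perimeter,
\begin{equation}\label{eq:key}
P(D\cap E_t)\leq\int_{E_t}\big(1+e^{t-u}\big)\,d\mu_D.
\end{equation}
The same holds with $E_t^+$ in place of $E_t$.

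(2) The function $f=\max(u,0)$ satisfies \eqref{eq:hardy}.
\end{cor}
\begin{proof}
(1) For $\delta>0$ let
\[\eta(\tau)=\min\{1,(t-\tau)_+/\delta\},\qquad\beta(\tau)=\int_\tau^\infty e^{\sigma-\tau}|\eta'(\sigma)|\,d\sigma.\]
Then $\beta+\beta'=-|\eta'|$, $\beta(\tau)\leq e^{t-\tau}$, and $\beta=0$ on $[t,\infty)$. By \eqref{eq:test}, the total variation of $\eta(u)\chi_D$ is
\[\int\eta(u)\,d\mu_D+\int_D|\eta'(u)||\D u|\leq\int_{E_t}\big(1+e^{t-u}\big)\,d\mu_D.\]
Let $\delta\to0$ and use lower semicontinuity. For $E_t^+$, apply \eqref{eq:key} at times decreasing to $t$.

(2) Take $\beta(\tau)=(1-e^{s-\tau})_+$ with $s>0$, so that $\beta+\beta'=\chi_{(s,\infty)}$ and $\beta\leq1$. This gives $\int_{F\cap\{u>s\}}|\D u|\leq P(F)$. Let $s\to0$.
\end{proof}

For exteriors of balls, the counterpart of \eqref{eq:key} is obtained in \cite[Section 4]{Xu} by a Gronwall iteration.

\section{Narrow sets and outward minimizing sets}\label{sec:narrow}

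This section contains the isoperimetric part of the argument. Note that narrow sets have finite perimeter, by lower semicontinuity.

\subsection{The volume of narrow sets}

\begin{lemma}\label{lem:cutoff}
Suppose that a proper locally Lipschitz function $f\geq0$ satisfies \eqref{eq:hardy}, and let $E$ be narrow.

(1) The functions $\phi_j=\min\{1,(j+1-f)_+\}\in\Lip_c(M)$ satisfy $\int_E|\D\phi_j|\to0$.

(2) If $|M|=\infty$ and $\liminf_{v\to\infty}\ip(v)>0$, then $|E|<\infty$.
\end{lemma}
\begin{proof}
Let $F_i\to E$ be as in Definition \ref{def:theta}. For compact $K$ we have
\[\int_{E\cap K}|\D f|=\lim_i\int_{F_i\cap K}|\D f|\leq\sup_iP(F_i).\]
Hence $|\D f|$ is integrable on $E$, which gives (1).

In case (2) there are $\alpha,v_1>0$ such that precompact sets of perimeter less than $\alpha$ have volume at most $v_1$. For $j>i$, the total variation of $\psi=(\phi_j-\phi_i)\chi_E$ is at most
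\[P(E;\{f\geq i\})+\int_E|\D\phi_i|+\int_E|\D\phi_j|.\]
Fix $i$ so large that this is less than $\alpha$ for all $j>i$. By the coarea formula, some set $\{\psi>s\}$ with $0<s<1$ has perimeter less than $\alpha$. It is precompact and contains $E\cap\{i+1\leq f\leq j\}$. Letting $j\to\infty$ gives $|E\cap\{f\geq i+1\}|\leq v_1$, and the rest of $E$ is bounded.
\end{proof}

\begin{lemma}\label{lem:density}
Suppose that $|M|=\infty$ and $\int_0^{v_0}dv/\ip(v)<\infty$ for some $v_0>0$. If $E$ is open, unbounded and narrow, and $\theta(E)<\infty$, then $|E|=\infty$.
\end{lemma}
\begin{proof}
Let $\theta,K$ satisfy \eqref{eq:trace}. Take $x\in E$ with $d(x,K)>1$, and put $D_\rho=E\cap B(x,\rho)$ and $V(\rho)=|D_\rho|>0$. Since $E$ is open, $P(D_\rho;E)=P(B(x,\rho);E)=V'(\rho)$ for a.e.\ $\rho$. Hence
\[\ip(V(\rho))\leq P(D_\rho)\leq(1+\theta)V'(\rho)\qquad\text{for a.e. }\rho<1.\]
Here $P(D_\rho)>0$ because $M$ is connected and non-compact, so $V'>0$ a.e. Changing variables, we get $\int_0^{V(1)}dv/\ip(v)\geq1/(1+\theta)$. So $|E\cap B(x,1)|$ has a positive lower bound independent of $x$. As $E$ is unbounded, there are infinitely many disjoint balls of this kind.
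\end{proof}

\subsection{A conformal obstruction to outward minimizing sets}

In the metric $g_w=w^{2/(n-1)}g$, the perimeter of a set $F$ is $\int w\,d\mu_F$. All balls, volumes and measures below refer to $g$.

\begin{theorem}\label{thm:weight}
Suppose that a proper locally Lipschitz function $f\geq0$ satisfies \eqref{eq:hardy}. Let $E$ be open, unbounded and narrow, and let $\theta(E)<\Lambda<\infty$. Then there are a smooth function $w:M\to[1,\Lambda]$ and a ball that is contained in no precompact outward minimizing set of $(M,g_w)$.
\end{theorem}
\begin{proof}
Fix $\theta\in[1,\Lambda)$ and $K$ satisfying \eqref{eq:trace}, and a positive integer $i_0$ with $K\subset B(i_0)$. For $i\geq i_0$ put $U_i=M\setminus\bar{B(i)}$ and $A_i=U_i\cap B(i+1)$. Let
\[C_*=\theta+(1+\theta)\frac{\Lambda+\theta}{\Lambda-\theta}.\]

\textit{Step 1. For each $i\geq i_0$ there is $\eta_i>0$ with the following property. Suppose $D\subset E\cap U_i$ has locally finite perimeter in $U_i$, that $|D\cap A_i|\leq\eta_i$, and that
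\begin{equation}\label{eq:cacc}
\int\phi\,d\mu_D\leq C_*\int_D|\D\phi|\qquad\text{for all }\phi\in\Lip_c(U_i)\text{ with }0\leq\phi\leq1.
\end{equation}
Then $|D\cap U_{i+1}|=0$.}

The shell $S=\{i+\frac13\leq d(\cdot,x_0)\leq i+\frac23\}$ is compact. So there are $\rho_0\in(0,\frac13)$ and $c>0$ such that $P(G)\geq c|G|^{(n-1)/n}$ whenever $G\subset B(y,\rho_0)$ and $y\in S$. Choose any
\[0<\eta_i<\Big(\frac{c\rho_0}{n(1+C_*)}\Big)^n.\]
If $|D\cap S|>0$, there is $y\in S$ such that $V(\rho)=|D\cap B(y,\rho)|>0$ for all $\rho>0$. Radial test functions in \eqref{eq:cacc} give $P(D;B(y,\rho))\leq C_*V'(\rho)$ for a.e.\ $\rho<\rho_0$. By \eqref{eq:slice}, $cV^{(n-1)/n}\leq(1+C_*)V'$. Integration gives $V(\rho_0)>\eta_i$, which is impossible since $B(y,\rho_0)\subset A_i$. Thus $|D\cap S|=0$.

Now let $\zeta=\min\{1,(3d(\cdot,x_0)-3i-1)_+\}$, whose gradient vanishes outside $S$. With $\phi_j$ from Lemma \ref{lem:cutoff}, inequality \eqref{eq:cacc} gives
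\[\int\zeta\phi_j\,d\mu_D\leq C_*\int_E|\D\phi_j|\to0.\]
Hence $\mu_D(\{\zeta>0\})=0$, and $D\setminus B(i+\frac12)$ has zero perimeter in $M$. This set misses a ball and $M$ is connected, so it is null. Step 1 is proved.

We decrease the numbers $\eta_i$, if necessary, so that
\begin{equation}\label{eq:eta}
\eta_i<|E\cap A_i|\qquad\text{whenever }|E\cap A_i|>0.
\end{equation}

\textit{Step 2. For each $i\geq i_0$ there is a compact set $G_i\subset E\cap U_i$ with the following property. Let $w:M\to[1,\Lambda]$ be smooth, with $w=1$ outside $E$ and $w=\Lambda$ on $G_i$. Let $\Omega$ be precompact and outward minimizing for $g_w$. Then}
\begin{equation}\label{eq:induction}
|(E\setminus\Omega)\cap A_i|\leq\eta_i\quad\Longrightarrow\quad|(E\setminus\Omega)\cap A_{i+1}|\leq\eta_{i+1}.
\end{equation}

Suppose not. Then there are pairs $(w_k,\Omega_k)$ violating \eqref{eq:induction}, such that $w_k=\Lambda$ on any given compact subset of $E\cap U_i$ for large $k$. Put $F_k=E\cap\Omega_k$ and $D_k=E\setminus\Omega_k$, and let $\phi$ be as in \eqref{eq:cacc}. Consider
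\[\psi=(1-\phi)\chi_{\Omega_k}+\phi\chi_{\Omega_k\cup E}.\]
For $0<s<1$ the set $\{\psi>s\}$ is precompact and contains $\Omega_k$. By the minimizing property and the coarea formula,
\[\int w_k\,d\mu_{\Omega_k}\leq\int w_k\,d\mu_\psi\leq\int(1-\phi)w_k\,d\mu_{\Omega_k}+\int\phi w_k\,d\mu_{\Omega_k\cup E}+\Lambda\int_{D_k}|\D\phi|.\]
We have $\mu_{\Omega_k\cup E}+\mu_{F_k}\leq\mu_{\Omega_k}+\mu_E$, and $\mu_E$ is concentrated on $\p E$, where $w_k=1$. Therefore
\begin{equation}\label{eq:Fk}
\int\phi w_k\,d\mu_{F_k}\leq\int\phi\,d\mu_E+\Lambda\int_{D_k}|\D\phi|.
\end{equation}
In particular the perimeters of $F_k$ are locally bounded in $U_i$. Along a subsequence, $F_k\to F$ and $D_k\to D$ in $L^1_{loc}(U_i)$, where $F$ and $D$ partition $E\cap U_i$. Since the shells have finite volume,
\begin{equation}\label{eq:limitD}
|D\cap A_i|\leq\eta_i,\qquad|D\cap A_{i+1}|\geq\eta_{i+1}.
\end{equation}

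If $\xi\in C_c(E\cap U_i)$ and $0\leq\xi\leq1$, then $w_k\geq1+(\Lambda-1)\xi$ for large $k$. We use lower semicontinuity in \eqref{eq:Fk}, and then let $\xi$ increase to $\chi_{E\cap U_i}$. The result is
\[\Lambda\int_E\phi\,d\mu_F+\int_{\p E}\phi\,d\mu_F\leq\int_{\p E}\phi\,d\mu_E+\Lambda\int_D|\D\phi|.\]
In $U_i$ we have $\mu_E\leq\mu_F+\mu_D$, and $\mu_F=\mu_D$ on the open set $E\cap U_i$. Hence
\begin{equation}\label{eq:one}
\Lambda\int_E\phi\,d\mu_D\leq\int_{\p E}\phi\,d\mu_D+\Lambda\int_D|\D\phi|.
\end{equation}
On the other hand, apply \eqref{eq:trace} to the sets $\{\phi\chi_D>s\}$ and integrate over $s>0$. By the coarea formula and the product rule,
\begin{equation}\label{eq:two}
\int_{\p E}\phi\,d\mu_D\leq\theta\int_E\phi\,d\mu_D+\theta\int_D|\D\phi|.
\end{equation}
From \eqref{eq:one} and \eqref{eq:two} we get $(\Lambda-\theta)\int_E\phi\,d\mu_D\leq(\Lambda+\theta)\int_D|\D\phi|$. Using \eqref{eq:two} once more, we see that $D$ satisfies \eqref{eq:cacc}. Now \eqref{eq:limitD} contradicts Step 1.

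\textit{Step 3. Conclusion.} Since $G_i\subset U_i$, the family $\{G_i\}$ is locally finite, and its union is a closed subset of $M$ contained in $E$. Choose a smooth $w:M\to[1,\Lambda]$ equal to $\Lambda$ on this union and to $1$ outside $E$. Suppose that $\Omega\supset B(i_0+1)$ is precompact and outward minimizing for $g_w$. By \eqref{eq:induction} and induction, $|(E\setminus\Omega)\cap A_i|\leq\eta_i$ for all $i\geq i_0$. For large $i$ the shell $A_i$ misses $\Omega$, so $|E\cap A_i|=0$ by \eqref{eq:eta}. This is impossible, because $E$ is open and unbounded.
\end{proof}

\subsection{Two examples}

\begin{example}[$\Theta=\infty$ and $\ip\equiv0$]\label{ex:bubbles}
Take a sequence of points $p_k\in\RR^n$ at mutual distances at least $10$. Let $g$ be any smooth metric that is no smaller than the Euclidean one and equals it outside the balls $\{|x-p_k|<1\}$. We claim that $\Theta(\RR^n,g)=\infty$.

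Let $E$ be open and narrow with $\theta(E)<\infty$. By the Euclidean isoperimetric inequality, $E$ has finite Euclidean volume. The proof of Lemma \ref{lem:density}, applied in flat unit balls, shows that $E\setminus\bigcup_k\{|x-p_k|<2\}$ is bounded. So for large $k$ the open set $D=E\cap\{|x-p_k|<3\}$ has $P(D;E)=0$. By \eqref{eq:trace} it has zero perimeter, hence is empty. Thus $E$ is bounded, as claimed.

By stretching only the radial direction, we can give $\{|x-p_k|<1/k\}$ a volume larger than $k$ without changing the areas of the spheres centered at $p_k$. Then $\ip\equiv0$.
\end{example}

\begin{example}[a proper solution with $\Theta=1$]\label{ex:tree}
Let $Y$ be $S^n$ with three disjoint balls removed. Give it a metric that is a product near the boundary, with round boundary spheres $\Sigma_0,\Sigma_1,\Sigma_2$ of areas $2,1,1$. Let $N$ be the unit normal field on the collars, pointing inward at $\Sigma_0$ and outward at $\Sigma_1,\Sigma_2$. Its total flux is zero, so it extends to a divergence-free field $X$ on $Y$. Enlarging the metric conformally in the interior, while keeping the closed form $\iota_X\mathrm{vol}$ fixed, we may assume $|X|\leq1$. Fix also a divergence-free field $X'$ equal to $\frac12N$, $N$, $0$ near $\Sigma_0$, $\Sigma_1$, $\Sigma_2$ respectively. When $Y$ is rescaled, we rescale these fields so as to preserve their lengths.

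Put $a_k=(k+1)2^{-k}$. Let $T_k=[0,1]\times S^{n-1}$ be a warped product of length one, cylindrical near its ends, whose cross-sectional area $\alpha_k(s)$ is non-decreasing from $a_k$ to $2a_{k+1}$. Close the initial end of $T_0$ with a cap $E_0$. To the final end of each copy of $T_k$ attach a rescaled copy of $Y$ along $\Sigma_0$, followed by two copies of $T_{k+1}$. This produces a complete manifold $M$ shaped like a binary tree.

Let $u=\log(2^k\alpha_k(s))$ on each copy of $T_k$. Extend it continuously by constants on the copies of $Y$, and by a negative Lipschitz function in $E_0$. The field $\nu$ equal to $\p_s$ on the tubes and to $X$ on the copies of $Y$ satisfies $|\nu|\leq1$ and $\div\nu=\langle\nu,\D u\rangle=|\D u|$. Integration by parts shows that $u$ is a weak solution. It is proper, since $u\geq\log(k+1)$ on $T_k$.

Let $E$ be the interior of the union of the pieces along the branch that always passes through $\Sigma_1$. It is unbounded, and it is narrow because $\sum a_k<\infty$. Put $b_k=\sum_{j>k}a_j=(k+3)2^{-k}$, and define along this branch
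\[Z=\frac{b_k}{\alpha_k(s)}\,\p_s\ \text{ on }T_k,\qquad Z=X+\Big(\frac{b_{k+1}}{a_{k+1}}-1\Big)X'\ \text{ on the next copy of }Y.\]
These fields match at the junctions. The field $Z$ is divergence-free, equals the outer unit normal on $\p E$, and satisfies $\limsup_{x\to\infty}|Z|\leq1$. For $D\subset E$ of finite perimeter with $D\Subset M\setminus\bar{E_0}$, the divergence theorem gives $P(D;\p E)\leq\sup_{\bar D}|Z|\cdot P(D;E)$. Hence $\theta(E)=1$ and $\Theta(M,g)=1$.
\end{example}

\section{The existence and growth theorems}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}

(1) Let $u$ be given by Lemma \ref{lem:limit}, and suppose that it is not proper. Then $T=\liminf_{x\to\infty}u(x)$ lies in $[0,\infty)$. Given $\epsilon>0$, choose a compact set $K\supset\bar{E_0}$ outside which $u>T-\epsilon$, and put $t=T+\epsilon$. The set $E_t$ is open, unbounded and narrow. If $D\subset E_t$ has finite perimeter and $D\Subset M\setminus K$, then \eqref{eq:key} gives
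\[P(D;\p E_t)+P(D;E_t)=P(D)\leq\big(1+e^{2\epsilon}\big)P(D;E_t).\]
So $\Theta(M,g)\leq\theta(E_t)\leq e^{2\epsilon}$ for every $\epsilon>0$, contrary to the hypothesis.

(2) If $(M,g)$ does not admit proper solutions, take $w=1$. Otherwise Corollary \ref{cor:key}(2) provides a proper function satisfying \eqref{eq:hardy}. Choose an open, unbounded, narrow set $E$ with $\theta(E)<\Lambda$, and let $w$ be given by Theorem \ref{thm:weight}. A proper solution for $g_w$ would place every ball inside a precompact outward minimizing set, by Theorem \ref{thm:HI}(2). So there is none.

Finally, suppose that $\lambda_1^2g\leq g'\leq\lambda_2^2g$ with constants $\lambda_1,\lambda_2>0$. The perimeter measures of $g'$ lie between $\lambda_1^{n-1}$ and $\lambda_2^{n-1}$ times those of $g$. Thus the two metrics have the same narrow sets, and
\[\Theta(M,g)\leq(\lambda_2/\lambda_1)^{n-1}\,\Theta(M,g').\]
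Together with (1) and (2), this proves the last two assertions. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:iff}}

Corollary \ref{cor:key}(2) gives (1)$\Rightarrow$(2), and Lemma \ref{lem:cutoff}(2) gives (2)$\Rightarrow$(3). Lemma \ref{lem:density} gives (3)$\Rightarrow$(4), and Theorem \ref{thm:main}(1) gives (4)$\Rightarrow$(1). \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:growth}}

We prove a local statement. Taking $R=d(x,E_0)$ in it gives \eqref{eq:growth} for the solution of Lemma \ref{lem:limit}. That solution is then proper, and Theorem \ref{thm:growth} follows.

\begin{theorem}\label{thm:local}
Let $u$ be given by Lemma \ref{lem:limit}, let $0<R\leq d(x,E_0)$, and let $I$ be admissible. Suppose that
\begin{equation}\label{eq:localiso}
P(F)\geq I\big(|F\cap B(x,R)|\big)\qquad\text{for all }F\Subset M.
\end{equation}
Then
\[R\leq24\int_0^{I^{-1}(e^{u(x)}P(E_0))}\frac{dv}{I(v)}.\]
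\end{theorem}
\begin{proof}
Fix $t>u(x)$ and put $V_*=I^{-1}(e^tP(E_0))$. For $0\leq\tau\leq t$ and $0<r\leq R$ let
\[V(\tau,r)=|E_\tau^+\cap B(x,r)|.\]
By Lemma \ref{lem:limit} and \eqref{eq:localiso}, $I(|E_\sigma\cap B(x,R)|)\leq e^\sigma P(E_0)$ for all $\sigma>0$. Let $\sigma$ decrease to $\tau$. As $v/I(v)$ is non-decreasing, we obtain $I(V(\tau,R))\leq e^{\tau-t}I(V_*)\leq I(e^{\tau-t}V_*)$. Hence
\begin{equation}\label{eq:volbound}
V(\tau,r)\leq e^{\tau-t}V_*.
\end{equation}

Define
\[m(r)=\max_{0\leq\tau\leq t}\ e^{2(t-\tau)}\,\frac{V(\tau,r)}{V_*}.\]
The maximum exists because $V(\cdot,r)$ is upper semicontinuous. The function $m$ is non-decreasing, and it is positive because $E_t$ is a neighborhood of $x$. It is continuous and tends to $0$ with $r$, since its increments are at most $e^{2t}/V_*$ times those of $|B(x,r)|$, and $m(r)\leq e^{2t}|B(x,r)|/V_*$.

Let $J$ be the largest integer with $2^J<m(R)$. For integers $j\leq J$ choose $r_j$ with $m(r_j)=2^j$, and put $r_{J+1}=R$. The radii $r_j$ increase with $j$ and tend to $0$ as $j\to-\infty$. Let $\tau_j$ attain the maximum defining $m(r_j)$, and put
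\[v_j=V(\tau_j,r_j)=2^je^{2(\tau_j-t)}V_*.\]
Clearly $v_j\leq2^jV_*$. Comparison with \eqref{eq:volbound} gives $e^{\tau_j-t}\leq2^{-j}$, and then \eqref{eq:volbound} gives $v_j\leq2^{-j}V_*$. So
\begin{equation}\label{eq:vj}
0<v_j\leq2^{-|j|}V_*.
\end{equation}
Moreover, since $m(r_{j+1})\leq2^{j+1}$,
\begin{equation}\label{eq:earlier}
V(\sigma,r_{j+1})\leq2e^{2(\sigma-\tau_j)}v_j\qquad\text{for }0\leq\sigma\leq t.
\end{equation}

For a.e.\ $r\in(r_j,r_{j+1})$, inequality \eqref{eq:localiso} and Corollary \ref{cor:key}(1) give
\[I(v_j)\leq P\big(E^+_{\tau_j}\cap B(x,r)\big)\leq\int_{E^+_{\tau_j}}\big(1+e^{\tau_j-u}\big)\,d\mu_{B(x,r)}.\]
We integrate in $r$ using the coarea formula. Since $u\geq0$ on $B(x,R)$ and $e^{\tau_j-u}=1+\int_u^{\tau_j}e^{\tau_j-\sigma}d\sigma$, we get from \eqref{eq:earlier}
\[\begin{aligned}
(r_{j+1}-r_j)\,I(v_j)&\leq\int_{E^+_{\tau_j}\cap B(x,r_{j+1})}\big(1+e^{\tau_j-u}\big)\\
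&=2V(\tau_j,r_{j+1})+\int_0^{\tau_j}e^{\tau_j-\sigma}V(\sigma,r_{j+1})\,d\sigma\leq6v_j.
\end{aligned}\]
Now sum over $j\leq J$. By \eqref{eq:vj}, the monotonicity of $v/I(v)$, and the bound $v/I(v)\leq2\int_{v/2}^vds/I(s)$,
\[R\leq6\sum_{j\leq J}\frac{v_j}{I(v_j)}\leq12\sum_{k\geq0}\frac{2^{-k}V_*}{I(2^{-k}V_*)}\leq24\int_0^{V_*}\frac{dv}{I(v)}.\]
Letting $t$ decrease to $u(x)$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ricci}}

Assume $\Ric\geq0$. For $r\leq R$, the Bishop--Gromov theorem gives $|B(x,R)|\leq(R/r)^n|B(x,r)|$ and $P(B(x,r))\leq n|B(x,r)|/r$. It also gives the Calabi--Yau bound
\begin{equation}\label{eq:CY}
\frac{|B(x,r)|}{r}\leq4n\,\frac{|B(x,R)|}{R}.
\end{equation}
Indeed, this is clear if $R\leq4r$. Otherwise take $y$ at distance $\ell=(R-r)/2$ from $x$. Then $B(x,r)$ lies in $B(y,\ell+r)\setminus B(y,\ell-r)$, and this annulus occupies at most the fraction $2nr/(\ell+r)\leq4nr/R$ of $B(y,\ell+r)\subset B(x,R)$. In particular $|M|=\infty$.

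We also use the Sobolev--Poincar\'e inequality of Maheux and Saloff-Coste \cite{MSC}. For a ball $B$ of radius $R$ and a function $\psi\in BV_{loc}(M)$ with mean $\psi_B$ over $B$, it states that
\begin{equation}\label{eq:SP}
\|\psi-\psi_B\|_{L^{n/(n-1)}(B)}\leq C(n)\,R\,|B|^{-1/n}\mu_\psi(B).
\end{equation}

\begin{lemma}\label{lem:ricciiso}
For each ball $B=B(x,R)$ and each $F\Subset M$,
\[P(F)\geq c(n)\,\frac{|B|^{1/n}}{R}\,|F\cap B|^{(n-1)/n}.\]
\end{lemma}
\begin{proof}
If $|F\cap B|\leq\frac12|B|$, apply \eqref{eq:SP} to $\chi_F$. Otherwise there is $R'>R$ such that $F$ fills exactly half of $B(x,R')$. The first case and \eqref{eq:CY} then give $P(F)\geq c|B(x,R')|/R'\geq c'|B|/R$, which implies the claim.
\end{proof}

Below, $c,C,C_0,C_1$ are positive constants independent of $x$ and $r$.

\textit{Necessity.} Let $u$ be a proper solution and $t>0$. For large $r$ we have $E_t\subset B(r)$, so Theorem \ref{thm:HI}(2) gives $ae^t\leq P(B(r))\leq n|B(r)|/r$. Hence $|B(r)|/r\to\infty$.

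\textit{Sufficiency and the lower bound.} Let $u$ be given by Lemma \ref{lem:limit}. If $r=d(x,x_0)$ is large, then $R=r/2\leq d(x,E_0)$. By Lemma \ref{lem:ricciiso}, Theorem \ref{thm:local} applies with $I(v)=\kappa v^{(n-1)/n}$ and $\kappa=c(n)|B(x,R)|^{1/n}/R$. Since $\int_0^Vdv/I=nV^{1/n}/\kappa$, it yields
\begin{equation}\label{eq:lower}
e^{u(x)}P(E_0)\geq\kappa\Big(\frac{\kappa R}{24n}\Big)^{n-1}=c\,\frac{|B(x,R)|}{R}\geq4^{-n}c\,\frac{|B(r)|}{r},
\end{equation}
where we used $B(r)\subset B(x,4R)$. So $u$ is proper if $|B(r)|/r\to\infty$. By uniqueness, \eqref{eq:lower} holds for every proper solution.

\textit{The upper bound.} Let $u$ be proper, and let $r=d(x,x_0)$ be so large that $E_2\subset B(r)$ and \eqref{eq:lower} applies outside $B(r)$. Put $L=\log(|B(r)|/r)$ and $f=\max(u,0)$. By \eqref{eq:SP}, H\"older's inequality and Corollary \ref{cor:key}(2),
\[\int_{B(2r)}|f-f_{B(2r)}|\leq Cr\int_{B(2r)}|\D f|\leq CrP(B(2r))\leq C|B(r)|.\]
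So the averages of $f$ over any two subsets of $B(2r)$ with volume at least $c|B(r)|$ differ by a bounded amount. To prove $u(x)\leq L+C$, it suffices to find one such subset where $f\geq u(x)-1$, and another where $f\leq L+C_1$.

For the first, let $t=u(x)-1>0$ and $W(\rho)=|B(x,\rho)\setminus E_t|$, which is positive for $\rho>0$. Compare the outward minimizing set $E_t$ with $E_t\cup B(x,\rho)$, and use \eqref{eq:slice} with $G=M\setminus E_t$. For a.e.\ $\rho$ this gives $P(E_t;B(x,\rho))\leq W'(\rho)$, and hence $P(B(x,\rho)\setminus E_t)\leq2W'(\rho)$. By Lemma \ref{lem:ricciiso} for the ball $B(x,r)$, we have $(W^{1/n})'\geq c|B(x,r)|^{1/n}/r$ a.e.\ on $(0,r)$. Thus $W(r)\geq c|B(x,r)|\geq2^{-n}c|B(r)|$, and $B(x,r)\setminus E_t$ is the first subset.

For the second, let $A=B(2r)\setminus B(r)$. Apply Lemma \ref{lem:test} with
\[\beta(\tau)=e^{-\tau}\min\{1,(\tau-1)_+\},\qquad\phi=\min\big\{1,(2-d(\cdot,x_0)/r)_+\big\}.\]
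Here $\beta+\beta'=e^{-\tau}\chi_{(1,2)}$, and $\phi=1$ on $E_2$. By the coarea formula and Theorem \ref{thm:HI}(2),
\[a=\int_1^2e^{-\tau}P(E_\tau)\,d\tau\leq\frac1r\int_Ae^{-u}.\]
By \eqref{eq:lower} we have $u\geq L-C_0$ on $A$. Therefore, for any $C_1$,
\[a|B(r)|\leq\int_Ae^{L-u}\leq e^{C_0}\big|A\cap\{u\leq L+C_1\}\big|+2^ne^{-C_1}|B(r)|.\]
If $2^ne^{-C_1}\leq a/2$, then $A\cap\{u\leq L+C_1\}$ is the second subset. This proves \eqref{eq:twosided}. \hfill$\Box$

\end{document}
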